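# From Contact Forces to Viscous Flow: A Rigorous Continuum Limit for Particle Flow Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum limit of a Newtonian system of $N$ soft inelastic particles of diameter $\varepsilon$ is established for a general class of contact forces, including Hertzian repulsion and nonlinear tangential friction. The limit is a compressible, generally non-Newtonian, system of Navier–Stokes type with an explicit stress tensor. Every trajectory and every velocity converges, with a rate, for as long as the limiting flow is classical. The contact potential need not be positive definite. For random initial positions, a coordination number $N\varepsilon^3$ above a power of $\log N$ suffices. For a deformed lattice it suffices that $N\varepsilon^3\to\infty$, however slowly, and an exact shear flow shows that this condition cannot be dropped.

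## 1 Introduction

Simulations of granular flow start from a formula for the force between two grains in contact, while continuum models start from a formula for the stress. Blackmore, Samulyak & Rosato [2] proposed to obtain the second from the first. They averaged Newton's equations with forces of Hertz–Mindlin type, arrived at an integro-partial differential equation, and approximated it by equations of Navier–Stokes type. Their derivation is formal. The particles are assumed to remain locally uniform, the pressure is introduced separately, and the error is not estimated.

Rigorous limits of this kind are known mainly for the inviscid particle systems of smoothed particle hydrodynamics; see Oelschläger [14], Di Lisio, Grenier & Pulvirenti [7], Franz & Wendland [9] and Gwiazda, Skrzeczkowski & Woźnicki [11]. There are also viscous limits for one-dimensional chains, such as that of Lefebvre-Lepot et al. [12].

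The closest results are those of Oelschläger [15] and Correa & Olivera [5], who derive compressible Navier–Stokes equations in the whole space from particles with linear friction. The theorem of [5], which also allows noise, compares particles and fluid in a mean square energy. It requires a potential that is a convolution square, and a Gaussian friction kernel of much longer range than the potential. In three dimensions that range must exceed $N^{-2/51}$, so that each particle has friction with more than $N^{15/17}$ others. These hypotheses exclude the forces of [2]. There, repulsion and friction have the same finite range, the friction may be nonlinear, and the potential is not positive definite.

Here we prove a limit theorem for such forces in a periodic box, with estimates in the maximum norm. For the exponents commonly used in [2], a constant times $(\log N)^4$ neighbors suffice for random data, and any diverging number suffices for lattice data. The theorem also determines the equation of state and the density dependence of the viscosity, and it corrects a sign in the viscosity found in [2].

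We do not use the energy. We view the particle system as a piecewise constant solution of a nonlocal Lagrangian equation, like those of Silling's peridynamics [17], and show that friction alone makes this equation stable uniformly in $\varepsilon$. Arguments by consistency and stability have been used for elastic crystals by Ortner & Theil [16] and Braun [3]. Our norms are truncated versions of those of Chemin & Lerner [4], and the use of parabolic estimates in Lagrangian coordinates is familiar from Danchin [6].

Sections 2 and 3 describe the forces and the equations of motion. The limiting model and the convergence theorems are presented in Section 4. Section 5 contains the linear stability estimate, which is applied to general configurations in Section 6 and to lattices in Section 7. In Section 8 a shear flow is used to test the hypotheses, and Section 9 discusses what remains open.

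## 2 Contact forces

Let $z$ and $a$ denote the relative position and velocity of two particles, each divided by $\varepsilon$, and put $\hat z=z/|z|$. We consider force laws $P(z,a)\in\mathbb R^3$ with the following properties.

**(P1)** $P(-z,-a)=-P(z,a)$, and $P(z,a)=0$ for $|z|\ge1$.

**(P2)** For some $s\in(0,1]$, the functions $(z,a)\mapsto P(\ell z,a)$, $\ell>0$, form a bounded family in $C^{1,s}_{\rm loc}((\mathbb R^3\setminus\{0\})\times\mathbb R^3)$.

**(P3)** There is a continuous $\omega\ge0$ on $(0,\infty)$, not identically zero, such that $\langle\partial_aP(z,a)w,w\rangle\ge\omega(|z|)\langle w,\hat z\rangle^2$ for all $a,w$ and all $z\ne0$.

Condition (P2) permits a discontinuity at $z=0$. It implies that $|P|+|\partial_aP|+|z||\partial_zP|$ is bounded when $a$ is bounded. Condition (P3) says that the friction is monotone and has a normal component. No sign is imposed on the elastic force.

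In these variables the law of [2] is

$$
P=-\chi(|z|^2)|z|^\alpha\hat z+\eta(|z|^2)\langle a,z\rangle|z|^\beta\hat z+\psi(|z|^2)|z|^\gamma|\vartheta|^{\delta-1}\vartheta,
\qquad \vartheta=a-\langle a,\hat z\rangle\hat z. \tag{1}
$$

Here $\chi,\eta,\psi\ge0$ are smooth and vanish on $[1,\infty)$, and we suppose that $\eta\not\equiv0$.

This law satisfies (P1)–(P3) whenever $\alpha,\beta,\gamma\ge0$ and $\delta\ge1$. Indeed, $\vartheta$ is unchanged when $z$ is rescaled, and $\vartheta\mapsto|\vartheta|^{\delta-1}\vartheta$ is monotone and locally $C^{1,s}$. We may take $s=1$ if $\delta=1$ or $\delta\ge2$, and $s=\delta-1$ otherwise. Thus $s=1$ for all the commonly used exponents listed in [2]. The damped Hertz law $(1-|z|)_+^{3/2}(\langle a,\hat z\rangle-1)\hat z$ is also admissible, with $s=1/2$.

In [2] the function $\chi$ is a positive constant near zero. The potential of the first term of (1) is then quadratic near the origin if $\alpha=1$, and has zero Hessian there if $\alpha>1$. If its Fourier transform were nonnegative, it would have a vanishing fourth or second moment, which is impossible. Hence none of these potentials is positive definite.

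## 3 Equations of motion

Take $N$ particles of mass $1/N$ in $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, extended periodically to $\mathbb R^3$. With a constant gravitational acceleration $g$, their equations of motion are

$$
\dot x_i=v_i,\qquad
\dot v_i=g+\frac1{N\varepsilon^4}\sum_{j\ne i}P\Big(\frac{x_j-x_i}{\varepsilon},\frac{v_j-v_i}{\varepsilon}\Big), \tag{2}
$$

where the sum includes periodic images. For the law (1), this scaling just fixes the amplitudes of the three forces so that each produces a stress of order one. The number of contacts per particle is proportional to the *coordination number* $Z:=N\varepsilon^3$.

If two centers coincide, we allow any force in the closed convex hull of the limit values of $P$, subject to action and reaction. Then (2) is an upper semicontinuous differential inclusion with compact convex values. Solutions therefore exist and can be continued while the velocities stay bounded [8]. Our estimates apply to every solution.

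Partition $\mathbb R^3$ periodically into Borel cells of volume $1/N$, one for each particle. Let $X(t,\xi)$ be the position of the particle whose cell contains $\xi$, and define

$$
U=(X,\dot X),\qquad D_zf(\xi)=\frac{f(\xi+\varepsilon z/2)-f(\xi-\varepsilon z/2)}{\varepsilon}.
$$

With the convention that a cell exerts no force on itself, (2) becomes exactly

$$
\ddot X=g+\frac1\varepsilon\int P\Big(\frac{U(\xi+\varepsilon z)-U(\xi)}{\varepsilon}\Big)dz
=g+\frac12\int D_z\big[P(D_zU)\big]\,dz. \tag{3}
$$

The second equality follows from (P1).

## 4 The limiting model

Replacing $D_z$ by $z\cdot\nabla$ in (3) suggests the system

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)=\operatorname{div}\big(\rho^2\Sigma(\nabla u)\big)+\rho g, \tag{4}
$$

where $(\nabla u)_{kl}=\partial_lu_k$, the divergence is taken by rows, and

$$
\Sigma(A):=\frac12\int P(z,Az)\otimes z\,dz. \tag{5}
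$$

The momentum equation is strongly parabolic by (P3).

We fix a classical solution of (4) on $[0,T]\times\mathbb T^3$, with no restriction on its size or on $T$. Precisely, we assume that $\rho$ and $u$ are $C^1$, that $\rho>0$, that the initial density $\rho_0$ is smooth with mass one, and that

$$
u\in C([0,T];C^{1+\sigma})\quad\text{for some }\sigma\in[1,1+s).
$$

For $\sigma=1$ this means two continuous space derivatives.

By Moser's theorem [13], there is a smooth diffeomorphism $\Phi$ with $\Phi-\mathrm{id}$ periodic and $\rho_0(\Phi)\det\nabla\Phi=1$. Define

$$
\dot Y=u(t,Y),\quad Y(0,\cdot)=\Phi,\qquad V=(Y,\dot Y),\quad F=\nabla Y,\quad Q=\nabla V.
$$

Then $\rho(t,Y)\det F=1$. Piola's identity and the substitution $z\mapsto Fz$ in (5) transform the momentum equation into

$$
\ddot Y=g+\operatorname{div}_\xi\frac{\Sigma(\dot FF^{-1})F^{-T}}{\det F}
=g+\frac12\int (z\cdot\nabla_\xi)P(Qz)\,dz, \tag{6}
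$$

which is the local counterpart of (3).

Let $\rho^N$ be the empirical measure of the positions, and let $y_i(t)$ be the trajectory of $u$ starting at $x_i(0)$. Writing $\operatorname{dist}_\infty$ for the $\infty$-Wasserstein distance, we measure the error by

$$
\mathcal E:=\sup_{t\le T}\Big[\operatorname{dist}_\infty(\rho^N(t),\rho(t))+\max_i\big(|x_i-y_i|+|v_i-u(t,x_i)|\big)\Big].
$$

Throughout, $c,C,\varepsilon_0,Z_0$ are positive constants depending only on $P,T,\sigma,\Phi$ and the solution $(\rho,u)$.

**Theorem 1.** *Assume (P1)–(P3), let $\varepsilon\le\varepsilon_0$, and suppose that*

$$
\operatorname{dist}_\infty(\rho^N(0),\rho_0)\le h,\qquad
\max_i|v_i(0)-u(0,x_i(0))|\le h,\qquad
\theta:=\frac h\varepsilon\le c\,|\log\varepsilon|^{-1/s}. \tag{7}
$$

*Then every solution of (2) extends to $[0,T]$, and*

$$
\mathcal E\le C(\theta^{1+s}+\varepsilon^\sigma). \tag{8}
$$

García Trillos & Slepčev [10, Theorem 1.1] consider $N$ independent samples from a density on the unit cube that is bounded above and away from zero. They show that the $\infty$-Wasserstein distance of the empirical measure from the density is at most $C(\log N/N)^{1/3}$, with probability $1-O(N^{-2})$. Since $|\log\varepsilon|\le\log N$ when $Z\ge1$, we obtain the following consequence.

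**Corollary.** *Let the $x_i(0)$ be independent with law $\rho_0$, and let $v_i(0)=u(0,x_i(0))$. If $\varepsilon\le\varepsilon_0$ and $Z\ge C(\log N)^{1+3/s}$, then with probability $1-O(N^{-2})$,*

$$
\mathcal E\le C\big((Z^{-1}\log N)^{(1+s)/3}+\varepsilon^\sigma\big).
$$

For ordered data no logarithm is needed.

**Theorem 2.** *Assume (P1)–(P3). Let $N=n^3$, and start the particles at the points $\Phi(p)$, $p\in n^{-1}\mathbb Z^3$, with velocities $u(0,\Phi(p))$. If $\varepsilon\le\varepsilon_0$ and $Z\ge Z_0$, then every solution of (2) extends to $[0,T]$, and*

$$
\mathcal E\le C(Z^{-(1+s)/3}+\varepsilon^\sigma). \tag{9}
$$

Estimate (9) applies even when the total volume of the particles stays fixed as $N\to\infty$. If $s=1$, $u$ is smooth and $\varepsilon=N^{-1/6}$, it gives $\mathcal E\le CN^{-\sigma/6}$ for every $\sigma<2$. This is nearly optimal, since $\operatorname{dist}_\infty(\rho^N,\rho)\ge cN^{-1/3}$ for any $N$ points.

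### The stress for Hertz–Mindlin forces

We insert (1) in (5) and use

$$
\int_{S^2}\langle A\hat z,\hat z\rangle\,\hat z\otimes\hat z\,dS=\frac{4\pi}{15}\big(A+A^T+(\operatorname{tr}A)I\big).
$$

The result is

$$
\Sigma(A)=-p_0I+\mu_n\big(A+A^T+(\operatorname{tr}A)I\big)+\frac{15\mu_t}{4\pi}\int_{S^2}|\vartheta_A|^{\delta-1}\vartheta_A\otimes\hat z\,dS, \tag{10}
$$

where $\vartheta_A=A\hat z-\langle A\hat z,\hat z\rangle\hat z$ and

$$
p_0=\frac{2\pi}3\int_0^1\chi(r^2)r^{\alpha+3}dr,\quad
\mu_n=\frac{2\pi}{15}\int_0^1\eta(r^2)r^{\beta+5}dr,\quad
\mu_t=\frac{2\pi}{15}\int_0^1\psi(r^2)r^{\gamma+\delta+3}dr.
$$

Thus the contact forces themselves produce the pressure $p_0\rho^2$. The last term of (10) is a power-law stress of degree $\delta$.

For $\delta=1$ that term equals $\mu_t(4A-A^T-(\operatorname{tr}A)I)$. At unit density the viscous force is then $\nu\Delta u+\lambda\nabla\operatorname{div}u$, with

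$$
\nu=\mu_n+4\mu_t,\qquad\lambda=2(\mu_n-\mu_t).
$$

For the simple model of [2], this agrees with the $\lambda$ given there, but the tangential contribution to $\nu$ is printed there with the opposite sign.

## 5 Stability of the linearized flow

Choose $c_1>0$ such that $|Y(t,\xi)-Y(t,\xi')|\ge c_1|\xi-\xi'|$, and put $R=4/c_1$. From now on, integrals in $z$ are taken over $|z|\le R$. Write

$$
P'(Qz)=(B,M),\qquad B=(\partial_zP)(Qz),\quad M=(\partial_aP)(Qz).
$$

The matrix $Q$ is Lipschitz in $\xi$. Since $\ddot Y$ is bounded, interpolation shows that it is also $\tfrac12$-Hölder in $t$. Applying (P2) with $\ell=|z|$ gives

$$
|M|\le C,\quad |M(t,\xi,z)-M(t',\xi',z)|\le C(|t-t'|^{1/2}+|\xi-\xi'|)^s,\quad
\|B(t,\cdot,z)\|_{C^{0,s}}\le \frac C{|z|}. \tag{11}
$$

We study the linearization of (3),

$$
\ddot e=\frac12\int D_z\big[BD_ze+MD_z\dot e\big]dz+f, \tag{12}
$$

for bounded periodic Borel functions on a time interval $[0,T']\subset[0,T]$.

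Let $\varphi$ be a smooth radial function, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $S_j$ be the Fourier multiplier $\varphi(2^{-j}k)$, where periodic functions have frequencies $k\in2\pi\mathbb Z^3$. Define $J$ by $2^{J-1}<1/\varepsilon\le2^J$, and set

$$
\Delta_0=S_0,\qquad\Delta_j=S_j-S_{j-1}\quad(0<j<J),\qquad\Delta_J=I-S_{J-1}.
$$

Then $\Delta_0$ is the mean, and $\Delta_J$ collects all scales below the particle diameter. Our norms are

$$
\|f\|_r=\sum_{j=0}^J2^{jr}\|\Delta_jf\|_\infty,
$$

where $\|\cdot\|_\infty$ is the supremum over $[0,T']\times\mathbb T^3$.

Bernstein's inequality [1] for $j<J$, and the definition of $D_z$ for $j=J$, give

$$
\|D_z\Delta_jf\|_\infty\le C2^j\|\Delta_jf\|_\infty,\qquad\|D_zf\|_\infty\le C\|f\|_1\qquad(|z|\le R). \tag{13}
$$

Write $j\vee l=\max(j,l)$. If $|j-l|\ge3$, then $(S_{j\vee l-4}\zeta)\Delta_lf$ has no frequency in the support of the symbol of $\Delta_j$. Moreover,

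$$
\|\zeta-S_{j\vee l-4}\zeta\|_\infty\le C2^{-s(j\vee l)}\|\zeta\|_{C^{0,s}}. \tag{14}
$$

In particular, $\|\zeta f\|_0\le C\|\zeta\|_{C^{0,s}}\|f\|_0$. The same is true with any positive Hölder exponent in place of $s$.

Now fix a point $(t_0,\xi_0)$ and freeze the friction there:

$$
M_0(z)=M(t_0,\xi_0,z),\qquad L_0=\frac12\int D_zM_0D_z\,dz.
$$

**Lemma 1.** *For $1\le j\le J$, the operator $e^{tL_0}\Delta_j$ is convolution with a matrix-valued measure $E_j(t)$ on $\mathbb R^3$. Uniformly in $\varepsilon,t_0,\xi_0$ and $|z|\le R$,*

$$
\int(1+2^j|x|)\big(|E_j(t)|+2^{-j}|D_zE_j(t)|\big)(dx)\le Ce^{-c4^jt}. \tag{15}
$$

*Proof.* The symbol of $L_0$ is $-\varepsilon^{-2}m(\varepsilon k)$, where $m(k)=\int M_0(z)(1-\cos k\cdot z)\,dz$. By (P3), with $F=F(t_0,\xi_0)$,

$$
\langle m(k)w,w\rangle\ge\frac1{\det F}\int_{\mathbb R^3}\omega(|y|)\langle w,\hat y\rangle^2\big(1-\cos(F^{-T}k\cdot y)\big)dy\ge c\min(1,|k|^2)|w|^2.
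$$

For the last inequality, take $|w|=1$. The integral is continuous and positive for $k\ne0$. It is at least $c|k|^2$ near zero, and it has a positive limit at infinity by the Riemann–Lebesgue lemma.

Rescale frequency by $2^j$, and put $\tau=4^jt$ and $m_j(k)=(2^j\varepsilon)^{-2}m(2^j\varepsilon k)$. Since $2^j\varepsilon<2$, we have $|e^{-\tau m_j(k)}|\le e^{-c\tau}$ for $|k|\ge\frac12$. We use the two elementary facts

$$
\partial e^{-\tau m_j}=-\int_0^\tau e^{-(\tau-\tau')m_j}(\partial m_j)e^{-\tau'm_j}d\tau',\qquad
\int(1+|x|)|\check\zeta(x)|\,dx\le C\|\zeta\|_{H^3}.
$$

For $j<J$, the rescaled symbol is $(\varphi(k)-\varphi(2k))e^{-\tau m_j(k)}$. On its support, $m_j$ and the rescaled symbol of $2^{-j}D_z$ have uniformly bounded derivatives of each order. The relevant $H^3$ norms are therefore at most $C(1+\tau)^3e^{-c\tau}$, which proves (15) with a smaller $c$.

For $j=J$ we have $1\le2^J\varepsilon<2$. Write $m_J=m_\infty-\tilde m$, where $m_\infty$ is the limit of $m_J$ at infinity, so that $|e^{-\tau m_\infty}|\le e^{-c\tau}$. Since $M_0$ is bounded with compact support, $\tilde m$ and its derivatives are bounded in $L^2\cap L^\infty$. We have

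$$
e^{-\tau m_J}=e^{-\tau m_\infty}+\int_0^\tau e^{-(\tau-\tau')m_J}\,\tilde m\,e^{-\tau'm_\infty}d\tau'.
$$

Multiply by $1-\varphi(2k)$. The first term becomes the transform of a Dirac mass minus a Schwartz function, times $e^{-\tau m_\infty}$. The second has $H^3$ norm at most $C(1+\tau)^4e^{-c\tau}$. This bounds $E_J$. The bound for $D_zE_J$ follows because $2^{-J}D_z$ is a bounded combination of translations by at most $R\varepsilon$. ∎

**Proposition.** *Let $|r|<s$, and let $W=(e,\dot e)$ solve (12) with $f$ of mean zero. Then*

$$
\|W\|_{1+r}\le C_r\big(\|W(0)\|_{1+r}+\|f\|_{r-1}\big), \tag{16}
$$

*where $C_r$ is independent of $\varepsilon$ and $T'$.*

*Proof.* For a constant $K\ge1$ to be chosen, put

$$
a_j=2^j\sup_{t\le T',\,\xi}e^{-Kt}|\Delta_j\dot e(t,\xi)|.
$$

For $j\ge1$, Duhamel's formula gives

$$
\begin{aligned}
\Delta_j\dot e(t_0)={}&E_j(t_0)*\dot e(0)+\int_0^{t_0}E_j(t_0-t)*f\,dt\\
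&+\frac12\int_0^{t_0}\!\!\int D_zE_j(t_0-t)*\big[(M-M_0)D_z\dot e+BD_ze\big]dz\,dt.
\end{aligned}
$$

We evaluate this at the point $\xi_0$ where the coefficients were frozen, multiply by $2^je^{-Kt_0}$, and split $e$, $\dot e$ and $f$ into their blocks $\Delta_l$. In the first two terms, only $|l-j|\le1$ contributes.

Consider the term containing $M-M_0$. By (11), (13) and (15), the contribution of $\Delta_l\dot e$ is at most

$$
Ca_l4^j\int_0^\infty e^{-(K+c4^j)t}(t^{s/2}+2^{-js})\,dt\le C\frac{4^j}{K+4^j}2^{-js}a_l.
$$

If $l\ge j+3$, we may replace $M-M_0$ by $M-S_{l-4}M$. By (14), this improves the factor $2^{-js}$ to $2^{-ls}$.

In the term containing $B$, we replace $B$ by $B-S_{j\vee l-4}B$ when $|j-l|\ge3$. We also use the integrability of $1/|z|$ and the bound

$$
2^le^{-Kt}|\Delta_le(t)|\le2^l\|\Delta_le(0)\|_\infty+a_l/K.
$$

Taking the supremum over $(t_0,\xi_0)$ yields

$$
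\begin{aligned}
a_j\le{}& C\sum_l2^{-s|j-l|}\Big(2^l\|\Delta_lW(0)\|_\infty+2^{-l}\|\Delta_lf\|_\infty+\frac{a_l}K\Big)\\
&+C\frac{4^j}{K+4^j}\sum_l2^{-s(j\vee l)}a_l.
\end{aligned}
$$

This also holds for $j=0$, because the mean of $\dot e$ is constant.

Multiply by $2^{jr}$ and sum over $j$. Since $r(j-l)\le|r|(j\vee l)$, the coefficient of $\sum_l2^{lr}a_l$ on the right is at most

$$
\frac{C_r}K+C\sum_{j=0}^\infty2^{-(s-|r|)j}\frac{4^j}{K+4^j}.
$$

This quantity does not involve $\varepsilon$, and it tends to zero as $K\to\infty$. We fix $K$ so that it is below $1/2$ and absorb the corresponding terms. This proves (16) for $\dot e$, and integration in time proves it for $e$. ∎

## 6 General particle configurations

We now prove Theorem 1. By (7), the torus can be partitioned into sets of $\rho_0$-mass $1/N$, the $i$th of which lies within distance $h$ of $x_i(0)$. Indeed, the closed balls of radius $h$ about the particles cover the torus and cut it into finitely many pieces. Each piece can be divided in the proportions prescribed by an optimal coupling.

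We use the preimages of these sets under $\Phi$ as the cells of Section 3. Then $W:=U-V=(e,\dot e)$ is periodic and $\|W(0)\|_\infty\le Ch$. Hence

$$
\|W(0)\|_{1-r}\le C_r\theta\varepsilon^r\qquad(0\le r<1). \tag{17}
$$

Put $H=\|W\|_1$, which is a continuous function of $T'$. For the moment, suppose that $H$ is small enough for (13) to give $\|D_zW\|_\infty\le1$ when $|z|\le R$. If $|z|\ge R$, we divide $z$ into at most $2|z|/R$ equal steps and find

$$
|D_zX|\ge c_1|z|-2|z|/R\ge2.
$$

Thus only $|z|\le R$ contributes to (3), and the same is true of (6).

Define

$$
b=D_zU-Qz,\qquad\mathcal R=P(Qz+b)-P(Qz)-P'(Qz)b.
$$

Subtracting (6) from (3) gives (12) with $f=f_1+f_2$, where

$$
f_1=\frac12\int\Big(D_z\big[P'(Qz)(D_zV-Qz)\big]+(D_z-z\cdot\nabla)P(Qz)\Big)dz,\qquad
f_2=\frac12\int D_z\mathcal R\,dz.
$$

Both terms have mean zero.

We first estimate $f_1$. The difference $D_z$ is centered, so $|D_zV-Qz|\le C\varepsilon^\sigma$. By (11) and the chain rule, $\Pi:=P(Qz)$ is bounded in $C^\sigma(\mathbb T^3)$ uniformly in $t$ and $z$. Let $\bar\Pi=\int_{-1/2}^{1/2}\Pi(\cdot+\varepsilon\tau z)\,d\tau$. Then

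$$
(D_z-z\cdot\nabla)\Pi=z\cdot\nabla(\bar\Pi-\Pi),\qquad
\|\bar\Pi-\Pi\|_\infty+\varepsilon\|\nabla(\bar\Pi-\Pi)\|_\infty\le C\varepsilon^\sigma.
$$

Using (13), Bernstein's inequality for $j<J$, and the gradient bound for $j=J$, we obtain

$$
\|\Delta_jf_1\|_\infty\le C2^j\varepsilon^\sigma. \tag{18}
$$

Next we claim that $|\mathcal R|\le C(|b|/|z|)^{1+s}$. If $|b|\le c_1|z|/2$, this follows from Taylor's formula and (P2) with $\ell=|z|$. Otherwise it follows from $|\mathcal R|\le C+C|b|/|z|$, which also covers coincident centers. Now $|b|\le C(H+\varepsilon^\sigma)$, and $|z|^{-1-s}$ is integrable. Therefore

$$
\|\Delta_jf_2\|_\infty\le C2^j(H+\varepsilon^\sigma)^{1+s}. \tag{19}
$$

Estimates (16)–(19) with $r=0$ give

$$
H\le C_1\big(\theta+J\varepsilon^\sigma+JH^{1+s}\big),
$$

where we may assume that $H\le C_1\theta$ at $T'=0$. Put $H_*=2C_1(\theta+J\varepsilon^\sigma)$. If $c$ in (7) and $\varepsilon_0$ are small, then $H_*$ satisfies the smallness condition imposed above, and $C_1JH_*^s<1/2$. Hence $H$ can never reach $H_*$. In particular, the velocities stay bounded and the solution extends to $[0,T]$.

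To improve the rate, we apply (16) once more, with $r=-r_0$ and $r_0=s\sigma/(1+s)<s$. The sums of (18) and (19) over $j$ are now geometric, so

$$
\|W\|_\infty\le\|W\|_{1-r_0}\le C\big(\theta\varepsilon^{r_0}+\varepsilon^\sigma+H^{1+s}\big)\le C(\theta^{1+s}+\varepsilon^\sigma). \tag{20}
$$

The last step uses Young's inequality, $\theta\varepsilon^{r_0}\le\theta^{1+s}+\varepsilon^\sigma$, and the bound $(J\varepsilon^\sigma)^{1+s}\le C\varepsilon^\sigma$.

Finally, $X(t,\cdot)$ and $Y(t,\cdot)$ define a coupling of $\rho^N(t)$ and $\rho(t)$. On the $i$th cell we have

$$
|Y-y_i|\le Ch\le C\theta\varepsilon^{r_0},\qquad v_i-u(t,x_i)=\dot e+u(t,Y)-u(t,X).
$$

Thus (20) implies (8). ∎

## 7 Lattice configurations

The logarithm in Theorem 1 comes from summing (19) over $J$ scales. For lattice data the error is nearly periodic on the scale of the lattice, and this makes the sum converge.

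Put $h=1/n$ and $\Gamma=h\mathbb Z^3$, so that $\theta=h/\varepsilon=Z^{-1/3}$. As cells we take the half-open cubes centered at the points of $\Gamma$. If $\theta\le\varepsilon^{1/4}$, Theorem 2 follows from Theorem 1 for small $\varepsilon$. We therefore assume that $\varepsilon^{1/4}\le\theta\le1$. With $\kappa=s/4$ and $\varepsilon$ small, we then have

$$
J\varepsilon h^{-\kappa}\le J\varepsilon^{1/2}\le\theta. \tag{21}
$$

Let $d_pf=f(\cdot+p)-f$, and define

$$
|f|_*=\|f\|_\infty+\sup_{p\in\Gamma\setminus0}\frac{\|d_pf\|_\infty}{|p|^\kappa},\qquad
\|f\|_{r,*}=\|f\|_r+\sup_{p\in\Gamma\setminus0}\frac{\|d_pf\|_r}{|p|^\kappa}.
$$

**Lemma 2.** *Every bounded periodic $f$ satisfies $\|f\|_{0,*}\le C|f|_*$.*

*Proof.* For $0<j<J$, let $\pi_j$ be the measure on $\Gamma$ whose weights are $h^3$ times the values of the convolution kernel of $S_{j-2}$. By Poisson summation, its Fourier transform is

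$$
\sum_{l\in\mathbb Z^3}\varphi\big(2^{2-j}(k+2\pi l/h)\big).
$$

Since $2^jh<1$, this equals one at $k=0$ and vanishes for $2^{j-1}\le|k|\le2^{j+1}$. Moreover, $\int|p|^\kappa|\pi_j|(dp)\le C2^{-j\kappa}$. Consequently,

$$
\|\Delta_jf\|_\infty=\|\Delta_jf-\pi_j*\Delta_jf\|_\infty
\le C2^{-j\kappa}\sup_{p\in\Gamma\setminus0}\frac{\|d_p\Delta_jf\|_\infty}{|p|^\kappa}
\le C2^{-j\kappa}|f|_*. \tag{22}
$$

Bernstein's inequality then gives

$$
\|d_p\Delta_jf\|_\infty\le C\min(1,2^j|p|)2^{-j\kappa}|f|_*.
$$

The sums of these two bounds over $j$ are at most $C|f|_*$ and $C|p|^\kappa|f|_*$, respectively. The remaining blocks $\Delta_0$ and $\Delta_J$ are bounded operators in the maximum norm and commute with $d_p$. ∎

*Proof of Theorem 2.* We keep the notation of Section 6, but now put $H=\|W\|_{1,*}$. As long as $H$ is small, $d_pW$ solves (12) with the forcing

$$
d_pf+\frac12\int D_z\big[(d_pP'(Qz))\,D_zW(\cdot+p)\big]dz.
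$$

By (11), $\|d_pP'(Qz)\|_{C^{0,s-\kappa}}\le C|p|^\kappa/|z|$. The product estimate following (14) therefore bounds the $\|\cdot\|_{-1}$ norm of the integral by $C|p|^\kappa\|W\|_1$. Applying (16) to $W$ and to $d_pW$, we obtain

$$
H\le C\big(\|W(0)\|_{1,*}+\|f\|_{-1,*}\big).
$$

On the cell with center $p'$ we have $W(0,\xi)=V(0,p')-V(0,\xi)$. Hence $\|d_pW(0)\|_\infty\le Ch\min(1,|p|)$, and $\|W(0)\|_{1,*}\le C\theta$. By (18) and (21),

$$
\|f_1\|_{-1,*}\le3h^{-\kappa}\|f_1\|_{-1}\le C\theta.
$$

Using Lemma 2 for $f_2$, we arrive at

$$
H\le C_2\Big(\theta+\int|\mathcal R|_*\,dz\Big), \tag{23}
$$

where we may assume that $H\le C_2\theta$ at $T'=0$.

Suppose that $H\le3C_2\theta$. Then $|b|_*\le C_3\theta$, by (13) and (21). We estimate the integral in (23) in two parts.

First let $|z|\ge2C_3\theta/c_1$. Regard $\mathcal R$ as a function of $Q$ and $b$, with $|b|\le C_3\theta$. The formula $\mathcal R=\int_0^1[P'(Qz+\tau b)-P'(Qz)]b\,d\tau$ and (P2) give

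$$
|\mathcal R(Q,b)-\mathcal R(\tilde Q,b)|\le C|z|^{-2}\theta\min(\theta^s,|Q-\tilde Q|^s)
$$

for any two values $Q,\tilde Q$ of $\nabla V$. We also have

$$
|\partial_b\mathcal R|=|P'(Qz+b)-P'(Qz)|\le C|z|^{-2}\theta^s.
$$

Since $|d_pQ|\le C|p|$, it follows that $|\mathcal R|_*\le C|z|^{-2}\theta^{1+s-\kappa}$.

For the remaining $z$, we need to know that the particles stay apart. If $p\in\Gamma\setminus0$, then

$$
\|d_pe\|_\infty\le|p|\,\|\nabla S_{J-1}e\|_\infty+\|\Delta_Jd_pe\|_\infty
\le CH(|p|+\varepsilon|p|^\kappa)\le C(\theta+h^\kappa)|p|.
$$

For small $\theta$ and $\varepsilon$, this is at most $c_1|p|/2$. Distinct centers are therefore at least $c_1h/2$ apart.

Now let $|z|<2C_3\theta/c_1$. If the points $\xi\pm\varepsilon z/2$ lie in one cell, so do their translates by $p$, and $P(D_zU)$ vanishes at both $\xi$ and $\xi+p$. Otherwise $|D_zX|\ge c_1\theta/2$ at both points. In that region $P$ has Lipschitz constant $C/\theta$, while

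$$
|d_pD_zU|\le|d_pQ||z|+|d_pb|\le C\theta|p|^\kappa.
$$

Hence $|P(D_zU)|_*\le C$. Together with $|P(Qz)|_*\le C$ and $|P'(Qz)b|_*\le C\theta/|z|$, this gives $|\mathcal R|_*\le C\theta/|z|$. The integral over these $z$ is thus at most $C\theta^3$.

Inequality (23) now yields $H\le C_2\theta+C\theta^{1+s-\kappa}\le2C_2\theta$, provided $Z_0$ is large. By continuity, the solution extends to $[0,T]$ and satisfies

$$
\|W\|_{1,*}\le2C_2\theta. \tag{24}
$$

The argument from (20) onward then proves (9). ∎

## 8 Shear flow: an exact solution

Take $g=0$ and the admissible law

$$
P(z,a)=(1-|z|^2)_+^2(\langle a,z\rangle-1)z.
$$

The system (4) has the exact solution

$$
\rho=1,\qquad u=\big(e^{-4\pi^2\nu t}\sin2\pi x_2,\,0,\,0\big),\qquad
\nu=\frac12\int(1-|z|^2)_+^2z_1^2z_2^2\,dz, \tag{25}
$$

and we may take $\Phi=\mathrm{id}$.

This flow shows that $h/\varepsilon$ must be small in Theorem 1. Place the particles on a rectangular lattice whose spacing is between $\varepsilon$ and $2\varepsilon$ in the $x_2$ direction and arbitrarily fine in the other two. Give them the initial velocities from (25). Different layers do not interact, and the forces within a layer cancel by (P1). The particle velocities therefore never decay, although $h\le2\varepsilon$ and $Z$ is as large as we please.

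The same flow shows that convergence in Theorem 2 generally fails at a fixed coordination number.

**Theorem 3.** *Consider the flow (25) with the data of Theorem 2. For every fixed $Z\ge Z_0$ outside a discrete set, the choice $\varepsilon=Z^{1/3}/n$ gives $\liminf_{n\to\infty}\mathcal E>0$.*

*Proof.* Suppose that $\mathcal E\to0$ along a subsequence. Then $\|W\|_\infty\to0$ as well. By (22) and (24), $\|\Delta_jW\|_\infty\le C2^{-j(1+\kappa)}$ for $0<j<J$. For $p\in\Gamma$ with $|p|\le R\varepsilon$, dominated convergence gives

$$
\varepsilon^{-1}\|d_pW\|_\infty\le C\sum_{0<j<J}\min\big(2^{-j\kappa},2^j\|W\|_\infty\big)+C\varepsilon^\kappa\longrightarrow0.
$$

Thus $\varepsilon^{-1}d_{\varepsilon z}U\to Qz$ uniformly, for each of the finitely many $z\in\theta\mathbb Z^3$ with $|z|\le R$.

For a smooth periodic vector field $\zeta$, equation (2) and (P1) give

$$
\frac d{dt}\frac1N\sum_p\zeta(p)\cdot\dot X(t,p)
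=-\frac{\theta^3}{2N}\sum_p\sum_{z\in\theta\mathbb Z^3}
P\Big(\frac{d_{\varepsilon z}U(t,p)}\varepsilon\Big)\cdot\frac{d_{\varepsilon z}\zeta(p)}\varepsilon,
$$

where $p$ runs over $\Gamma/\mathbb Z^3$. Integrating in time and passing to the limit, we find

$$
\ddot Y=\operatorname{div}\Big(\frac{\theta^3}2\sum_{z\in\theta\mathbb Z^3}P(Qz)\otimes z\Big).
$$

Both sides are continuous. Their first components at $t=0$ give

$$
\nu=\frac{\theta^7}2\sum_{l\in\mathbb Z^3}(1-\theta^2|l|^2)_+^2\,l_1^2l_2^2.
$$

Between consecutive values of $1/|l|$, the right side is a polynomial in $\theta$ with no constant term. It therefore equals $\nu>0$ only finitely often on each such interval. This confines $Z=\theta^{-3}$ to a discrete set. ∎

## 9 Concluding Remarks

The passage from contact forces to a viscous continuum proposed in [2] is valid, with the stress $\rho^2\Sigma(\nabla u)$. Local uniformity of the particles need only be assumed initially, since the friction preserves it on every fixed interval on which the limiting flow is classical. The limit $N\to\infty$ is not sufficient by itself. For lattice data, divergence of the coordination number is sufficient and in general cannot be omitted.

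The results concern periodic flows without vacuum, with initial velocities close to a smooth field. A large coordination number means that the particles are soft and overlap, so hard grains are not described. Condition (P2) excludes Coulomb friction, exponents $\delta<1$, and spring laws with a corner at first contact. The walls and free surfaces in the applications of [2] would require a boundary version of (16). We also do not know whether the logarithm in (7) is necessary for irregular configurations.
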